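\documentclass[twocolumn,nofootinbib,amsmath,amssymb,a4paper]{revtex4}

\usepackage{bm}
\usepackage{slashed}

\def\GV{G_{\mbox{\tiny V}}}
\def\F{{\cal F}}
\def\DRV{\Delta_{\mbox{\tiny R}}^{\mbox{\tiny V}}}
\def\la{\langle}
\def\ra{\rangle}
\def\rh{\hat{\bm r}}
\def\eps{\epsilon}

\begin{document}

\title{The Size of the Nucleus and the Value of $V_{ud}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Terms proportional to the nuclear radius $R$ change superallowed
$0^+\rightarrow0^+$ decay rates by up to 3\%. Three contributions to them are
derived here: a two-body operator, worth up to 0.12\%, that is missing from the
effective-field-theory extraction of $V_{ud}$; a term due to the spatial nuclear
current; and the two-loop radiative correction of order $Z\alpha^2ER$. The first
reduces the disagreement between the two current treatments of nuclear size, and
the other two nearly cancel. Updated values of $V_{ud}$ are compared with those
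from neutron and pion decay. Their total uncertainty, which is set by other
corrections, is not reduced.
\end{abstract}

\maketitle

\section{Introduction}

In 2007 superallowed nuclear decays gave $V_{ud}=0.97378(27)$ \cite{Ha07}. The
latest survey gives $0.97373(31)$ \cite{Ha20}, the larger error reflecting a
reappraisal of nuclear effects. More recently Novario {\it et al.}\
\cite{No26a,No26b} have combined effective field theory (EFT) \cite{Ci24} with
{\it ab initio} matrix elements to obtain $0.9739(6)$, where the error is due to
two unknown contact couplings. Their central value is the mean of two fits, one
taking the effects of nuclear size from the EFT and the other from the survey.
These fits use the same data, yet they differ by $4\times10^{-4}$.

For a point nucleus, the long-distance radiative corrections are now known through
two loops \cite{Ca25,Cr25,Ca26,Cr26}. The finite size of the nucleus is less well
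controlled. It is included by multiplying those corrections by a size factor
\cite{BB82,Hay18,He26} that has no radiative correction of its own. Cao
{\it et al.}\ \cite{Ca25} and Crosas and Mereghetti \cite{Cr25} have both pointed
out that this omitted correction has not been calculated.

We calculate it here for the terms linear in $R$. We also find two contributions of
lower order. One is implicit in the traditional statistical rate function but is
absent from the EFT operator. The other, so far as we know, is in neither analysis.
The formulas are derived to leading order in the inverse nucleon mass, for lepton
energies small compared with $1/R$ and with the nuclear dipole excitation energies
$\omega$. The numbers obtained from them use simple model densities, and are
estimates.

\section{Superallowed nuclear beta decay}

Each transition yields a corrected value \cite{Ha05}
\begin{equation}
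\F t \equiv ft(1+\delta_R^{\prime})(1+\delta_{NS}-\delta_C)
=\frac{K}{2\GV^2(1+\DRV)},
\end{equation}
with $\GV$ proportional to $V_{ud}$. Every correction $\delta$ below is a
fractional increase in the calculated rate, so it multiplies $\F t$ by $1+\delta$
and $V_{ud}$ by $1-\delta/2$. We consider positron decay, with daughter charge $Z$,
positron mass $m$ and energy $E$, end point $E_0$, and on-shell $\alpha$. A bar
over an energy denotes its average over the spectrum.

The form of the linear terms can be fixed to all orders in $\alpha$. At low energy
the decay is produced by the operator $J\chi$ \cite{Hi24}, where $J$ is the product
of two static nuclear fields and the positron field, and $\chi$ is the neutrino
field with its Dirac matrices. The next operators \cite{Cr25} contain one
derivative or one factor of $m$. Spatial derivatives on the nuclear fields are
either suppressed by the nuclear mass or can be moved onto the leptons, where the
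Dirac equations remove them. The static equations of motion turn a covariant time
derivative of the positron field into $\partial_tJ$. This leaves
$(\partial_tJ)\chi$, $J\partial_t\chi$ and $mJ\gamma^0\chi$.

For any final state, the first two merely multiply the point-like amplitude by
$W=E_0-E_\nu$ or by $E_\nu$. Apart from the mass term, therefore,
\begin{equation}
\frac{d\Gamma}{dE_\nu}=\left(\frac{d\Gamma}{dE_\nu}\right)_{\rm point}
\left(1+a_1W+a_2E_0\right).
\label{form}
\end{equation}
The variable here is not $E$ but $W$, the energy of the positron {\it and} all that
it radiates. Since $J$ and $\partial_tJ$ are renormalized alike, the lengths $a_1$
and $a_2$ are independent of the renormalization scale.

To evaluate them, let the decaying proton be at $\bm x$, measured from the center
of mass, let a spectator proton be at $\bm y$, and put $\bm r=\bm x-\bm y$. We
define nuclear averages by
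\begin{equation}
Z\la g\ra=\frac{1}{M_F}\la f|\sum_{j\neq k}\tau_j^-P_k\,
g(\bm x_j,\bm x_k)|i\ra ,
\end{equation}
where $P_k$ projects on protons and $M_F$ is the Fermi matrix element. We use
Euclidean momenta, with $p_4=iE$ and $\bar u(i\slashed p+m)=0$ for the positron. A
subscript $s$ marks a spatial part. One Coulomb exchange, of momentum $k$ with
$k_4=0$, adds to the amplitude $\bar u\chi$ the term
\begin{gather}
Z\Big\la e^{-i\bm P\cdot\bm x}\int\!\frac{d^3k}{(2\pi)^3}
\frac{4\pi\alpha}{k^2}\,e^{-i\bm k\cdot\bm r}\,\bar uK_0\chi\Big\ra ,
\nonumber\\
K_0=\frac{i\gamma_4\slashed k+2ip_4}{k^2+2p\cdot k},
\label{tree}
\end{gather}
where $\bm P$ is the total lepton momentum. The region $k\sim p$ gives the
point-like result and even powers of $R$. The linear terms come from $k\sim1/r$,
where we may expand in $p$ \cite{BS98}:
\begin{equation}
K_0=\frac{i\gamma_4\slashed k}{k^2}
+\frac{2i}{k^2}\Big(p_4-\gamma_4\slashed k\,\frac{p\cdot k}{k^2}\Big).
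\label{expand}
\end{equation}
We call these the vector and scalar terms.

The Fourier transform of $4\pi/k^4$ is $-r/2$, and
$\bar u\gamma_4\slashed p_s=\bar u(p_4-im\gamma_4)$. Averaged over directions, the
scalar term thus gives $Z\alpha\la r\ra(2E+m\gamma_4)/3$. The vector term gives
$\frac12Z\alpha\gamma_4\bm\gamma\cdot\rh$, which survives the average only when
combined with $-i\bm P\cdot\bm x$. The Dirac equations reduce that combination to
$Z\alpha\xi(E_0-m\gamma_4)/6$, where $\xi=\la\bm x\cdot\rh\ra$. In the rate these
amplitudes are doubled and $\gamma_4$ becomes $m/E$, so
\begin{equation}
\delta_{\rm size}=Z\alpha\Big[\frac{\la r\ra}{3}
\big(4\overline E+2m^2\overline{E^{-1}}\big)+\frac{\xi}{3}E_1\Big],
\label{size}
\end{equation}
with $E_1=E_0-m^2\overline{E^{-1}}$. Two identical uniform spheres have
$\la r\ra=2\xi=36R/35$, and then Eq.~\ref{size} is the familiar
$Z\alpha R(48E+6E_0+18m^2/E)/35$ \cite{BB82,Hay18}.

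The EFT expression, Eqs.~26--29 of Ref.~\cite{No26b}, is Eq.~\ref{size} with $\xi$
replaced by $\la r\ra/2$. In general the two are not equal, and the remainder is
\begin{equation}
\delta_X=\frac{Z\alpha}{3}E_1\Delta,\qquad
\Delta=\Big\la\frac{x^2-y^2}{2r}\Big\ra .
\label{dX}
\end{equation}
This operator depends on the center of mass of the pair. (A similar dependence was
restored to the spin-orbit operator by King {\it et al.}\ \cite{Ki25}.) It is
positive because the decaying proton lies, on average, outside the spectators.

In the shell model $\Delta$ is remarkably simple. Take a closed core, valence
nucleons in one radial orbit $R_v$ coupled in any manner, and the same radial
functions for protons and neutrons. The valence-valence terms contain
$R_v^2(x)R_v^2(y)$, and the valence-core exchange terms contain
$R_v(x)R_c(x)R_v(y)R_c(y)$. Both are symmetric in $x$ and $y$, whereas every
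multipole of $(x^2-y^2)/2r$ is antisymmetric. Both therefore vanish, and only the
direct terms with the core protons remain.

For two orbits with form factors $F_v$ and $F_c$ we have
$\la r\ra=(4/\pi)\int_0^\infty dk\,(1-F_vF_c)/k^2$, and $\xi$ is the derivative of
this under a dilation of $\bm x$. Hence
\begin{equation}
Z\Delta=\sum_c\frac2\pi\int_0^\infty\frac{dk}{k}\,(F_vF_c'-F_v'F_c)
=\frac{bS}{\sqrt{2\pi}},
\label{Delta}
\end{equation}
where the sum is over core protons and the last form applies to an oscillator of
length $b$. With $u=k^2b^2/4$, a nodeless orbit has
$F=e^{-u}{}_1F_1(-l;\frac32;u)$, and the $2s$ orbit has
$F=e^{-u}(1-\frac43u+\frac23u^2)$. Listing the core orbits in the order $1s$, $1p$,
$1d$, $2s$, we find
\begin{align}
S_{1p}&=2\cdot\tfrac23=\tfrac43,\qquad
S_{1d}=2\cdot\tfrac65+6\cdot\tfrac{17}{30}=\tfrac{29}{5},\nonumber\\
S_{1f}&=2\cdot\tfrac{23}{14}+6\cdot\tfrac{221}{210}+10\cdot\tfrac{141}{280}
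+2\cdot\tfrac{317}{560}=\tfrac{883}{56}.
\label{S}
\end{align}

So far only the time component $\rho$ of the nuclear weak current has entered. The
spatial component $\bm j$ is usually discarded, since its matrix element vanishes
between exact analog states. The Coulomb force spoils this at order $Z\alpha$, with
no suppression by the nucleon mass. The effect follows from the standard continuity
relation \cite{BB82}, $\nabla\cdot\bm j=-i[H_0,\rho]$, where $H_0$ is the
isospin-symmetric Hamiltonian.

We treat the spectators' Coulomb potential $V(x)$ as a mean field. The amplitude
contains $-\int\bm j\cdot\bm L$, where $L^\mu$ is the lepton current. Because
$\bm j$ is radial, only the spherical part of $\nabla\cdot\bm L$ matters. The Dirac
equations give $\nabla\cdot\bm L=-i(E_1-V)L^0$, with the mass term averaged as
above and $L^0$ constant to this order. Thus $\bm L=iL^0\nabla\phi$, with
\begin{equation}
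\phi(x)=\tfrac12Z\alpha\la|\bm x-\bm y|\ra_{\bm y}-\tfrac16E_1x^2 .
\end{equation}
Integration by parts turns the amplitude into $L^0\la f|[H_0,Q]|i\ra$, where
$Q=\sum_j\phi(x_j)\tau_j^-$.

Now $H_0$ is the full Hamiltonian less the Coulomb energy and the neutron-proton
mass difference, so this matrix element equals
$M_F\la\phi\,(V-E_0-m_n+m_p)\ra$. It must vanish for constant $\phi$, since $H_0$
conserves isospin. That fixes $E_0+m_n-m_p=\la V\ra$, and leaves
\begin{equation}
\delta_J=2\big[\la\phi V\ra-\la\phi\ra\la V\ra\big].
\label{dJ}
\end{equation}
The part proportional to $E_1$ is of the same order as Eq.~\ref{size}. The part of
order $(Z\alpha)^2$ must be kept with it, because $E_0$ is itself mostly Coulomb
energy. The sum is negative. It is distinct from $\delta_C$, which concerns
$\int\rho$.

\section{Radiative correction to the size terms}

We now add one photon loop to Eq.~\ref{tree}. The mass term in Eq.~\ref{size} is
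only about $2\times10^{-4}$ at most, so we set $m=0$ except in the vacuum
polarization. We use Feynman gauge in $d=4-2\eps$ dimensions, with $D=d-1$ and
$n=d-3$. Averaged in $D$ dimensions, the scalar term of Eq.~\ref{expand} is
$2ip_4(1-1/D)/k^2$.

Consider first photon momenta $l\sim1/r$, for which the nucleons are fixed charges.
The decaying proton has the propagator $1/(il_4+0)$. Its $\delta(l_4)$ part, like a
second Coulomb exchange with a spectator, is even in $k$ at order $p^0$ and odd at
order $p$. That is the opposite of Eq.~\ref{expand}, so it does not contribute to
$a_1$ or $a_2$. Only the principal value is needed, and the corrections to external
lines are scaleless.

Write $\int_l=e^2\int d^dl/(2\pi)^d$ and $B(k^2)=\int_l1/[l^2(l+k)^2]$, so that
$\eps B\rightarrow\alpha/4\pi$, and take $k^2=1$. A factor $(l+k)^2$ in a numerator
gives a scaleless integral. With $t=l^2$ we may therefore put
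$l=-\frac12(1+t)k+l_\perp$ and $l_\perp^2=-\frac14(1-t)^2$, and average $l_\perp$
over $d-1$ dimensions. The standard massless one-loop formula,
\begin{equation}
\int_l\frac{t^{-j}}{l^2(l+k)^2}=(-1)^j\binom{n}{j}B ,
\label{rule}
\end{equation}
then gives the tensor integrals below.

The self-energy of the intermediate positron, of momentum $q=p+k$, multiplies $K_0$
by $-(1-\eps)B(q^2)$. The correction to the weak vertex multiplies it on the right
by
\begin{equation}
\int_l\frac{\gamma_4(\slashed q+\slashed l)}{l^2(q+l)^2\,l_4}
=B(q^2)-2\eps B\,p_4\gamma_4\slashed k .
\end{equation}
Together they contribute
\begin{equation}
\eps B\,(K_0+2ip_4).
\label{ac}
\end{equation}

The Coulomb vertex $-\gamma_4$, which is followed by the propagator
$-i\slashed q/q^2$, receives the correction
\begin{equation}
\Lambda=-\int_l\frac{\gamma_\mu M\gamma_\mu}{l^2(l+k)^2(l-p)^2},\qquad
M=\slashed l\gamma_4(\slashed l+\slashed k).
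\end{equation}
Expanding the last denominator, we need
\begin{align}
\int_l\frac{M}{l^4(l+k)^2}&=-\frac n2B\gamma_4,\nonumber\\
\int_l\frac{(p\cdot l)M}{l^6(l+k)^2}&=-\frac{B}{16}\big[(n+3)\slashed p\gamma_4\slashed k
-(n-1)\slashed k\gamma_4\slashed p\nonumber\\
&\qquad\qquad+2(n-1)^2p\cdot k\,\gamma_4\big].
\end{align}
We use $\gamma_\mu\slashed a\slashed b\slashed c\gamma_\mu
=-2\slashed c\slashed b\slashed a+2\eps\slashed a\slashed b\slashed c$ and
$\bar u\slashed k\gamma_4\slashed p=2\bar u(p_4\slashed k-p\cdot k\,\gamma_4)$.
Dropping $\eps^2B$, we obtain
\begin{equation}
\bar u\Lambda=-\frac B2\,\bar u\big[n(n+1)\gamma_4
+(n+3)(p_4\slashed k-p\cdot k\,\gamma_4)\big].
\label{b}
\end{equation}

The box, in which the photon joins the proton to the outgoing positron, is
\begin{equation}
i\int_l\frac{N(l+p)}{(l+p)^2(l+q)^2\,l^2\,l_4},
\end{equation}
where $N(l)=\gamma_4M=N_e+l_4\gamma_4(2\slashed l_s+\slashed k)$ and
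$N_e=l_4^2-l_s^2-\slashed l_s\slashed k$. At order $p^0$ it equals
$-iB\gamma_4\slashed k$. The term linear in $p_s$ is found by shifting $l$:
\begin{multline}
2i\int_l\frac{(p_s\cdot l)\,\gamma_4(2\slashed l_s+\slashed k)}{l^6(l+k)^2}\\
=\frac{iB}{2}\gamma_4\big[(3-n)(p\cdot k)\slashed k-(n+1)\slashed p_s\big].
\label{ds}
\end{multline}
The term linear in $p_4$ is
\begin{multline}
2ip_4\int_l\frac{1}{l^4(l+k)^2}\Big[1-\frac{N_e}{l^2}-\frac{N_e}{(l+k)^2}\Big]\\
=-2iBp_4\Big[n+\frac{n^2-1}{4}+\frac{(n-1)^2}{2}\Big].
\label{dt}
\end{multline}
For its last term we have used $\int_l1/[l^4(l+k)^4]=n(n-3)B$ and
$\int_ll_4^2/[l^4(l+k)^4]=(1-n)B/4$. After the angular average, Eqs.~\ref{ds} and
\ref{dt} add up to $-\frac14(n+1)(3n+1)B$ times the scalar term.

Relative to the two terms of Eq.~\ref{expand}, and in units of $B$, the results are
\begin{equation}
\begin{array}{lcc}
 & \mbox{vector} & \mbox{scalar}\\
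\mbox{Eq.~\ref{ac}} & \eps & 5\eps/2\\
\mbox{Eq.~\ref{b}} & 1-3\eps & 2-7\eps/2\\
\mbox{box} & -1 & -2+5\eps\\ \hline
\mbox{sum} & -2\eps & 4\eps
\end{array}
\end{equation}
The poles cancel in each column, as the scale independence of $a_1$ and $a_2$
requires. The finite corrections are $-\alpha/2\pi$ and $\alpha/\pi$.

Vacuum polarization multiplies the Coulomb propagator by
$1+(\alpha/3\pi)[\ln(k^2/m^2)-\frac53]$. In the Fourier transform of $1/k^4$ this
replaces $r$ by $r[1+(2\alpha/3\pi)(\ell+\frac23)]$, where
\begin{equation}
\ell=\ln(1/mr)-\gamma_E .
\end{equation}
The vector term is the gradient of this function, and so has $\ell-\frac13$ in
place of $\ell+\frac23$.

One more region contributes. Photons with $l\sim\omega$ couple to the nuclear
dipole operator, and can combine with the vector term
$T=\frac12Z\alpha\gamma_4\bm\gamma\cdot\rh$. If the nucleus is excited before the
decay, with dipole matrix element $\bm x$, the amplitude is
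\begin{equation}
-\int_l\frac{(x\cdot l\,\gamma_4-l_4\slashed x)(\slashed p+\slashed l)}
{(p+l)^2\,l^2\,(il_4+\omega)}\,T .
\end{equation}
Under the spatial integral, $l_s^2/l^6$ is equivalent to $D/4l^4$. The part linear
in $p$ is then
\begin{equation}
\int_l\frac{2l_4}{l^4(il_4+\omega)}
\Big[\tfrac34\,x\cdot p+\big(1-\tfrac D4\big)p_4\gamma_4\slashed x\Big]T .
\end{equation}
The integral has the pole $-i\alpha/2\pi\eps$, and the remaining factor averages to
$Z\alpha\xi p_4(D-1)(D-3)/8D$. Their product is $-Z\alpha^2\xi E/12\pi$.

Since this is independent of $\omega$, the sum over excited states follows by
closure. Excitation after the decay gives the opposite sign, so the spectators'
dipole moments cancel and only the position of the decaying proton remains.

Collecting these results, the terms of Eq.~\ref{size} become
\begin{align}
a_1&=\frac{4Z\alpha}{3}\Big\la r\Big[1+\frac\alpha\pi
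\Big(\frac{2\ell}{3}+\frac{13}{9}\Big)\Big]\Big\ra-\frac{Z\alpha^2\xi}{6\pi},
\nonumber\\
a_2&=\frac{Z\alpha}{3}\Big\la\bm x\cdot\rh\,\Big[1+\frac\alpha\pi
\Big(\frac{2\ell}{3}-\frac{13}{18}\Big)\Big]\Big\ra .
\label{a12}
\end{align}
For $m\ll W$, the point-like neutrino spectrum is $W^2E_\nu^2$ times
$1-(3\alpha/2\pi)\ln W+{\rm const}$ \cite{Si11}. This gives
$\overline W=\frac12E_0(1-\alpha/4\pi)$. By Eq.~\ref{form}, the correction to be
added to Eq.~\ref{size} is therefore
\begin{equation}
\delta_{\rm rad}=\frac{Z\alpha^2E_0}{\pi}\Big\la
r\Big(\frac{4\ell}{9}+\frac{43}{54}\Big)
+\bm x\cdot\rh\,\Big(\frac{2\ell}{9}-\frac{35}{108}\Big)\Big\ra .
\label{drad}
\end{equation}

Equation~\ref{drad} applies when $\delta_R'$ is averaged over the point-like
spectrum, as in Ref.~\cite{Ca25}. The survey instead includes the size factor in
the weight \cite{Ca25}, which amounts to using $E$ in place of $W$ in
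Eq.~\ref{form}. The two differ by the energy of inner bremsstrahlung \cite{KU36},
whose mean at fixed $W$, with $z=E/W$, is
\begin{equation}
\frac{\alpha W}{\pi}\int_0^1dz\Big[(1+z^2)\ln\frac{2zW}{m}-2z\Big].
\end{equation}
Its spectrum average is $(\alpha E_0/2\pi)(\frac43L_0-\frac{44}{15})$, where
$L_0=\ln(2E_0/m)$. The survey's averaging thus needs the further term
\begin{equation}
\delta_w=\frac{Z\alpha^2E_0}{\pi}\la r\ra\Big(\frac{8L_0}{9}-\frac{161}{90}\Big).
\label{dw}
\end{equation}

\section{The nuclear value of $V_{ud}$}

Table~\ref{tab} gives the corrections for the ten most precise transitions. For
$\delta_X$ we use Eqs.~\ref{Delta} and \ref{S} with $1p$, $1d$ and $1f$ valence
orbits for $A\leq14$, $A=26$--38 and $A\geq42$. We take
$\hbar\omega_0=(45A^{-1/3}-25A^{-2/3})$~MeV for the oscillator \cite{BM68}, and
$\overline{E^{-1}}=5/(2E_0)$.

For $\delta_J$ we use the same orbits in the field of a uniform sphere with the
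daughter's rms charge radius $r_c$. The covariance is evaluated by the two-point
rule, at the orbit's mean radius plus and minus one standard deviation.

For $\delta_{\rm rad}$ and $\delta_w$ it is enough to take two Gaussians of rms
radius $r_c$. Then $\la r\ra=1.303\,r_c$, and Eq.~\ref{drad} becomes
\begin{equation}
\delta_{\rm rad}=\frac{Z\alpha^2E_0}{\pi}\la r\ra
\Big[\frac59\Big(\ln\frac{1}{mr_c}-0.932\Big)+\frac{137}{216}\Big].
\end{equation}

\begin{table}[t]
\caption{\label{tab}Corrections to the rate, in units of $10^{-5}$. The end points
(MeV) and radii (fm) are those used in Ref.~\cite{Ca25}. The averages are weighted
by $1/\sigma^2$, where $\sigma$ (s) is the uncertainty in $\F t$ \cite{Ha20}.}
\begin{ruledtabular}
\begin{tabular}{lcccrrrr}
Parent & $E_0$ & $r_c$ & $\sigma$ & $\delta_X$ & $\delta_J$ & $\delta_{\rm rad}$ & $\delta_w$\\
\hline
$^{10}$C   & 1.397 & 2.428 & 4.4 & 1   & $-3$  & 1  & 0\\
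$^{14}$O   & 2.321 & 2.558 & 1.9 & 2   & $-4$  & 1  & 0\\
$^{26m}$Al & 3.722 & 3.034 & 1.1 & 19  & $-9$  & 4  & 1\\
$^{34}$Cl  & 4.981 & 3.285 & 1.8 & 26  & $-11$ & 8  & 2\\
$^{34}$Ar  & 5.551 & 3.39  & 3.1 & 29  & $-9$  & 10 & 3\\
$^{38m}$K  & 5.533 & 3.403 & 2.0 & 30  & $-13$ & 10 & 4\\
$^{42}$Sc  & 5.916 & 3.508 & 2.0 & 88  & $-16$ & 13 & 5\\
$^{46}$V   & 6.542 & 3.607 & 2.0 & 99  & $-17$ & 16 & 6\\
$^{50}$Mn  & 7.124 & 3.659 & 1.6 & 109 & $-20$ & 19 & 8\\
$^{54}$Co  & 7.734 & 3.693 & 2.5 & 120 & $-22$ & 22 & 10\\
\hline
\multicolumn{4}{l}{Average, all}       & 50 & $-13$ & 10 & 4\\
\multicolumn{4}{l}{Average, $A\leq38$} & 19 & $-9$  & 6  & 2\\
\end{tabular}
\end{ruledtabular}
\end{table}

We assign 30\% uncertainties to $\delta_X$ and $\delta_J$, to allow for core
polarization, more realistic radial functions and non-Coulomb isospin breaking. We
assign 25\% to $\delta_{\rm rad}$, to allow for the densities and for terms of
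relative order $E_0r$, $\omega r$ and $1/(m_Nr)$. These are judgments rather than
bounds.

The survey's $f$ values already contain the mean-field value of $\delta_X$. Cao
{\it et al.}\ \cite{Ca25} have raised its average $\F t$ by 0.9~s, using point-like
averaging. To this we add $\delta_J+\delta_{\rm rad}=-3(5)\times10^{-5}$, or
$-0.08(14)$~s, and obtain
\begin{equation}
V_{ud}=0.97360(31).~~~~~~~~~{\rm [nuclear,\ survey]}
\label{survey}
\end{equation}
Although $\delta_J$ and $\delta_{\rm rad}$ each reach $2\times10^{-4}$, their
central values cancel to within $5\times10^{-5}$ for every transition. They
consequently leave the test of CVC and the limit on scalar currents essentially
unchanged.

With the contact couplings set to zero, Novario {\it et al.}\ \cite{No26a} find
0.97369 using the survey's size corrections and 0.97409 using those of the EFT. The
first value is moved by less than $10^{-5}$ by
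$\delta_J+\delta_{\rm rad}+\delta_w$. For the second, they state that the terms of
order $Z\alpha R$, and the difference between the weak and charge distributions,
are supplied by the EFT matrix elements. We therefore apply
$\delta_X+\delta_J+\delta_{\rm rad}$, assuming that their size term was evaluated
with the on-shell $\alpha$.

We have not repeated their fit. Its weights include matrix-element errors that
should reduce the influence of the heavier nuclei, so we take the two averages in
Table~\ref{tab} as limiting cases. They lower $V_{ud}$ by $2.3\times10^{-4}$ and
$0.8\times10^{-4}$. The midpoint gives 0.97394, and the gap between the two fits
falls from $4.0\times10^{-4}$ to $2.5(9)\times10^{-4}$. Taking the mean of the
fits, as those authors do, and retaining their error, we find
\begin{equation}
V_{ud}=0.9738(6).~~~~~~~~~~~~{\rm [nuclear,\ EFT]}
\label{eft}
\end{equation}

The new terms contribute $\pm0.00002$ to the error budget of Eq.~\ref{survey}. In
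Eq.~\ref{eft} they contribute about $\pm0.00005$, including the choice of weights.
The former result is still dominated by $\delta_{NS}$, and the latter by the
contact couplings.

\section{Neutron and pion beta decays}

All of these corrections require spectator protons, so none of them affects the
neutron or the pion. The best individual measurements of the neutron lifetime and
asymmetry give \cite{No26a}
\begin{equation}
V_{ud}=0.97403(42),~~~~~~~~~~~~~~{\rm [neutron]}
\end{equation}
with an error that about doubles if the scatter of the world data is included. Pion
$\beta$ decay gives \cite{Ci26}
\begin{equation}
V_{ud}=0.9735(28).~~~~~~~~~~~~~~~~~~{\rm [pion]}
\end{equation}
Both lie within one combined standard deviation of Eqs.~\ref{survey} and \ref{eft}.
Neither is yet precise enough to choose between the two treatments of nuclear size.

\section{Conclusions}

The terms linear in the nuclear radius are now known at two-loop order,
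Eq.~\ref{a12}, and their dependence on the lepton energies is fixed to all orders
by Eq.~\ref{form}. The radiative correction is about twice the size previously
allowed for it \cite{Ca25}, but it is nearly cancelled by the spatial current. Of
greater practical importance is $\delta_X$. It reaches 0.12\% and rises sharply
between the $sd$ and $f$ shells, so it should be included before the variation of
the rates with $A$ is used to fit the contact couplings.

These results correct the extraction of $V_{ud}$ but do not reduce its total
uncertainty. Nor have we calculated the non-logarithmic $Z^2\alpha^3$ term, which
is expected to approach $10^{-4}$ for the heaviest cases \cite{Ca25}, or the
energy-independent terms of order $Z\alpha^2/(m_NR)$.

Our numerical estimates can readily be improved. Equations~\ref{dX} and \ref{drad}
are two-body matrix elements that can be evaluated with existing {\it ab initio}
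wave functions, and Eq.~\ref{dJ} needs only the weak and charge densities, which
are constrained by measured radii \cite{Se23,He26}. A substantially smaller error
on $V_{ud}$, however, will require a determination of the contact couplings.

\begin{thebibliography}{99}

\bibitem{Ha07} J.C. Hardy, {\it The Status of $V_{ud}$}, arXiv preprint (March 2007).
\bibitem{Ha20} J.C. Hardy and I.S. Towner, Phys. Rev. C {\bf 102}, 045501 (2020).
\bibitem{No26a} S. Novario {\it et al.}, arXiv:2611.18830.
\bibitem{No26b} S. Novario {\it et al.}, arXiv:2611.18843.
\bibitem{Ci24} V. Cirigliano, W. Dekens, J. de Vries, S. Gandolfi, M. Hoferichter
and E. Mereghetti, Phys. Rev. C {\bf 110}, 055502 (2024).
\bibitem{Ca25} Z. Cao, R.J. Hill, R. Plestid and P. Vander Griend, Phys. Rev. D
{\bf 114}, 013011 (2026); numbers are quoted from arXiv:2511.05446.
\bibitem{Cr25} \`O.L. Crosas and E. Mereghetti, JHEP {\bf 02}, 114 (2026).
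\bibitem{Ca26} Z. Cao, R.J. Hill, R. Plestid and P. Vander Griend, arXiv:2611.34804.
\bibitem{Cr26} \`O.L. Crosas and E. Mereghetti, arXiv:2612.02397.
\bibitem{BB82} H. Behrens and W. B\"uhring, {\it Electron Radial Wave Functions and
Nuclear Beta-decay} (Clarendon, Oxford, 1982).
\bibitem{Hay18} L. Hayen, N. Severijns, K. Bodek, D. Rozpedzik and X. Mougeot,
Rev. Mod. Phys. {\bf 90}, 015008 (2018).
\bibitem{He26} B. He, M. Gorchtein, M. Heinz, B. Ohayon, L. Platter and C.-Y. Seng,
arXiv:2605.13985.
\bibitem{Ha05} J.C. Hardy and I.S. Towner, Phys. Rev. C {\bf 71}, 055501 (2005).
\bibitem{Hi24} R.J. Hill and R. Plestid, Phys. Rev. Lett. {\bf 133}, 021803 (2024).
\bibitem{BS98} M. Beneke and V.A. Smirnov, Nucl. Phys. B {\bf 522}, 321 (1998).
\bibitem{Ki25} G.B. King {\it et al.}, Phys. Rev. C {\bf 114}, 015501 (2026).
\bibitem{Si11} A. Sirlin, Phys. Rev. D {\bf 84}, 014021 (2011).
\bibitem{KU36} J.K. Knipp and G.E. Uhlenbeck, Physica {\bf 3}, 425 (1936);
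F. Bloch, Phys. Rev. {\bf 50}, 272 (1936).
\bibitem{BM68} J. Blomqvist and A. Molinari, Nucl. Phys. A {\bf 106}, 545 (1968).
\bibitem{Ci26} V. Cirigliano, M. Hoferichter and N. Valori, Phys. Rev. Lett.
{\bf 137}, 051902 (2026).
\bibitem{Se23} C.-Y. Seng, Phys. Rev. Lett. {\bf 130}, 152501 (2023).

\end{thebibliography}

\end{document}
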